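\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}[1]{\mathbb{I}_{\{#1\}}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Classification of boundary crossing identities]{A classification of boundary crossing identities for linear diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alili and Patie related the laws of the times at which a Brownian motion, or a Bessel process, crosses a curve $f$ and its image under a projective transformation. We determine all identities of this kind. The processes are two arbitrary regular linear diffusions, the transformation is any increasing homeomorphism of space-time which respects time levels, and the weight relating the two laws may depend multiplicatively on the past of the curve. No smoothness is assumed. Apart from the identities due to a fixed change of variable, an identity exists exactly when both diffusions derive from the same Brownian motion, Bessel process or skew Bessel process through a quadratic potential, possibly with an inverse square term, and the transformation solves an explicit pair of differential equations. The weight is then explicit and depends only on time and on the current position of the curve.
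\end{abstract}

\maketitle

\section{Introduction}
\noindent Let $X$ and $Y$ be regular diffusions on intervals $E$ and $\tilde E$ of the real line, with laws $(\P_x)_{x\in E}$ and $(\tilde\P_y)_{y\in\tilde E}$. Their scale functions, speed measures and killing measures are arbitrary. For a continuous curve $f$, we write $T^f$ for the first time at which the process under consideration meets $f$, with $T^f=\infty$ if it never does. The law of $T^f$ is known for very few curves, and so formulas which transport it from one curve to another are valuable. Set
\[
S^{(\beta)}f(t)=(1+\beta t)f\Big(\frac{t}{1+\beta t}\Big),\qquad \tau(t)=\frac{t}{1-\beta t}.
\]
Alili and Patie \cite[Theorem 3.1]{AP10} proved that, if $X$ is a Bessel process of index $\nu>-1$ or a Brownian motion ($\nu=-1/2$), then for $\beta t<1$
\begin{equation}\label{AP}
\P_x\big(\tau^{-1}(T^{S^{(\beta)}f})\in dt\big)=(1-\beta t)^{-\nu-1}e^{\frac{\beta}{2}x^2-\frac{\beta}{2}\frac{f(t)^2}{1-\beta t}}\,\P_x(T^f\in dt).
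\end{equation}
Their theorem also covers Brownian motion with drift and Bessel processes in the wide sense. Our purpose is to find every pair of diffusions, every transformation and every weight for which such a formula holds.

Several extensions of \eqref{AP} are known. A two-parameter family for Brownian motion is given in \cite{AP14}, and its Ornstein-Uhlenbeck counterpart is studied by Ahari, Alili and Tamborrino \cite{AAT}. The work closest to ours is that of Muravey \cite{Mu}. For diffusions with smooth coefficients, he showed that a Lie symmetry of the Fokker-Planck equation yields an identity. With unit diffusion coefficient, such symmetries exist when the drift solves one of four families of Riccati equations, and the potentials in our theorem are the right-hand sides of these equations. The uniqueness statements in \cite{AP14} and \cite{Mu} classify the symmetries of a smooth differential equation. So does the description, by Leutwiler \cite{Le} and Shimomura \cite{Sh}, of the smooth maps which preserve solutions of the heat equation.

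Three things are needed to pass from there to a classification of the identities themselves. First, one must show that an identity between first passage laws always comes from a symmetry. We prove this using a single starting point and smooth curves lying on one side of it, even when the weight has memory. Second, neither the diffusions nor the transformation are smooth a priori. We show that the motion of the transformation forces both speed measures to be smooth, except possibly at one point. Third, the Riccati equations do not detect what happens at that point or at the boundary. The analysis there brings in the skew Bessel processes, and it excludes some diffusions which do satisfy these equations, such as reflected Brownian motion with drift.

Section \ref{prel} fixes the setting. The classification is stated and proved in Section \ref{main}. Section \ref{appl} contains the converse of the theorem of Alili and Patie and some examples, and Section \ref{concl} comments on the hypotheses.

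\section{Preliminaries}\label{prel}

We refer to \cite[Chapters 3--5]{IM} and \cite[Chapter II]{BS} for linear diffusions. Regularity means that every point of $E$ can be reached from every other, so an endpoint which belongs to $E$ is reflecting, possibly sticky or elastic. The scale $s$ and the speed measure $m$ are normalized so that, without killing, the generator is $\frac12\frac{d}{dm}\frac{d}{ds}$. The process killed on leaving a relatively open subinterval has a continuous and strictly positive transition density with respect to $m$, see \cite[\S4.11]{IM}. Hence, over a compact time interval, $X$ stays with positive probability in any given neighbourhood of any continuous path issued from its starting point. We call this the \emph{support property}.

Let $J\subset E$ be a relatively open interval, and let $k>0$ and $V$ be continuous on $J$. A diffusion with laws $\P'_x$ is the \emph{$(k,V)$-transform} of $X$ on $J$ if, for $x\in J$ and $t>0$,
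\[
d\P'_x=\frac{k(X_t)}{k(x)}\,e^{-\int_0^tV(X_u)du}\,d\P_x\quad\text{on }\mathcal F_t\cap\{X_u\in J\text{ for all }u\le t\}.
\]
When $V$ is constant, we speak of a \emph{Doob transform}. We shall use the following standard fact. Suppose that $X$ has no killing on $J$ and that $\frac12\frac{d}{dm}\frac{d}{ds}k=Vk$ on $J$, including the boundary condition at a reflecting endpoint. Then
\begin{equation}\label{char}
\text{the $(k,V)$-transform has scale $k^{-2}ds$, speed measure $k^2m$ and no killing on $J$.}
\end{equation}

A \emph{reference process} $R$ of index $\nu$ is one of the following.
\begin{enumerate}
\item Brownian motion on $\R$, with $\nu=-1/2$.
\item The Bessel process of index $\nu>-1$. Its state space is $(0,\infty)$ if $\nu\ge0$, and $[0,\infty)$, with instantaneous reflection, if $\nu<0$.
\item The skew Bessel process on $\R$ of index $\nu\in(-1,0)$ and skewness $p\in(0,1)$. It is obtained from the Bessel process by giving independent signs to its excursions, each being positive with probability $p$, see \cite{BPY} and, in connection with time inversion, \cite{AA}. Its speed density is $p|z|^{2\nu+1}$ for $z>0$ and $(1-p)|z|^{2\nu+1}$ for $z<0$, and its scale density is the reciprocal.
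\end{enumerate}
We say that $X$ is \emph{of type $(R,V)$} on an interval $I$, with coordinate $r$ and gauge $k$, if $r$ is an increasing homeomorphism from $I$ onto the part of the state space of $R$ lying strictly below some level, possibly $+\infty$, and $r(X)$ is the $(k,V)$-transform of $R$ on $r(I)$.

We next describe the transformations. They need only be defined in the region below some curve. Let $0<\zeta\le\infty$, let $F:[0,\zeta)\to(\inf E,\sup E]$ be continuous, the value $+\infty$ being allowed, and set
\[
D=\{(t,x)\in[0,\zeta)\times E;\ x<F(t)\},\qquad I=\{x\in E;\ x<\sup F\}.
\]
Let $\tilde D$ and $\tilde I$ be sets of the same kind for $Y$. Throughout, a tilde refers to $Y$. We fix a homeomorphism
\[
\Phi:D\to\tilde D,\qquad \Phi(t,x)=(\tau(t),\varphi(t,x)),
\]
where $\tau$ and $\varphi(t,\cdot)$ are increasing. We also fix $x_0\in E$ with $x_0<F(0)$, and put $y_0=\varphi(0,x_0)$. Let $\mathcal C$ be the set of continuous curves $f$ on $[0,\zeta)$ with graph in $D$ and $f(0)>x_0$. Let $\mathcal C^\infty$ consist of those which are infinitely differentiable and take their values in the interior of $E$. The image $Sf$ of $f\in\mathcal C$ is defined by $Sf(\tau(t))=\varphi(t,f(t))$. We study the identity
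\begin{equation}\label{id}
\tilde\P_{y_0}\big(\tau^{-1}(T^{Sf})\in dt\big)=W_f(t)\,\P_{x_0}(T^f\in dt),\qquad 0<t<\zeta,
\end{equation}
where $W_f:(0,\zeta)\to(0,\infty)$ is a Borel function. Without a restriction on the weights, \eqref{id} would only say that two measures are equivalent. We call $(W_f)$ \emph{multiplicative} if
\[
f_1=f_2\text{ on }[s,\zeta)\quad\Longrightarrow\quad W_{f_1}/W_{f_2}\text{ is constant on }(s,\zeta).
\]
This holds for the weight in \eqref{AP}, and more generally for every weight of the form
\[
w\big(t,f(t),f'(t),\dots\big)\exp\int_0^tL\big(u,f(u),f'(u),\dots\big)du .
\]

\section{Main results and proofs}\label{main}

\begin{theorem}\label{thm}
The following assertions are equivalent.
\begin{enumerate}[(i)]
\item The identity \eqref{id} holds for all $f\in\mathcal C^\infty$, with some multiplicative family of weights.
\item There is a continuous function $h>0$ on $D$ such that \eqref{id} holds for all $f\in\mathcal C$, with $W_f(t)=h(t,f(t))/h(0,x_0)$.
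\item One of the following two cases occurs.
\end{enumerate}

\emph{Static case.} We have $\Phi(t,x)=(\alpha t,\varphi(x))$ with $\alpha>0$, and $(\varphi^{-1}(Y_{\alpha t}))_{t\ge0}$ is a $(k,c)$-transform of $X$ on $I$ for some constant $c$. Then $h(t,x)=e^{-ct}k(x)$.

\emph{Moving case.} For one and the same reference process $R$, the diffusion $X$ is of type $(R,V)$ on $I$, with coordinate $r$ and gauge $k$, and $Y$ is of type $(R,\tilde V)$ on $\tilde I$, with coordinate $\rho$ and gauge $\tilde k$, where
\[
V(z)=\frac a2z^2+bz+c+\frac d{z^2},\qquad \tilde V(z)=\frac{\tilde a}2z^2+\tilde bz+\tilde c+\frac d{z^2}.
\]
The transformation is given by
\begin{equation}\label{affine}
\tau'(t)=\gamma(t)^{-2},\qquad \rho(\varphi(t,x))=\frac{r(x)-\eta(t)}{\gamma(t)},
\end{equation}
where $\gamma>0$ and $\eta$ solve, on $[0,\zeta)$,
\begin{equation}\label{ode}
\gamma''=a\gamma-\tilde a\gamma^{-3},\qquad \eta''=a\eta+b-\tilde b\gamma^{-3}.
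\end{equation}
Here $d=0$ unless $R$ is Brownian motion and $r(I),\rho(\tilde I)\subset(-\infty,0)$. Moreover, $b=\tilde b=0$ and $\eta\equiv0$ unless $R$ is Brownian motion and $d=0$. In this case, with $z=r(x)-\eta(t)$,
\begin{equation}\label{weight}
h(t,x)=\frac{\tilde k(z/\gamma)}{\gamma^{\nu+1}k(r(x))}\exp\Big(\frac{\gamma'}{2\gamma}z^2+\eta'z+ct-\tilde c\tau+\int_0^t\Big(\frac{\eta'^2+a\eta^2}2+b\eta\Big)du\Big).
\end{equation}
\end{theorem}

\begin{remark}\label{rem}
The proof of (iii)$\Rightarrow$(ii) gives the density of the whole transformed path up to its exit from $D$. If $D=[0,\zeta)\times E$ and $\tilde D=[0,\tilde\zeta)\times\tilde E$, the identity therefore holds also when $f(0)<x_0$. That proof applies equally to a Bessel process started at the entrance point $0$. Theorem 3.1 of \cite{AP10} is the case $\gamma(t)=1-\beta t$, $\eta\equiv0$, $V=\tilde V=y^2/2$, with $k(z)=\tilde k(z)$ equal to $e^{yz}$ or $(yz)^{-\nu}I_\nu(yz)$.
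\end{remark}

The proof requires six lemmas. The first gives sufficiency. For Brownian motion and Bessel processes it is a classical change of measure, compare \cite{PY} and \cite{AP10}.

\begin{lemma}\label{girsanov}
Let $R$ be a reference process. Let $\gamma>0$ and $\eta$ be of class $C^2$ on $[0,\zeta)$, with $\eta\equiv0$ unless $R$ is Brownian motion, and let $\tau(t)=\int_0^t\gamma^{-2}$. On $\mathcal F_t$, $t<\zeta$, the law of $Z=\gamma R_{\tau}+\eta$ has the density
\[
\exp\Big(\Theta(t,R_t)-\Theta(0,R_0)-\int_0^tU(u,R_u)du\Big)
\]
with respect to the law of $R$ started at $Z_0$, where
\[
\Theta(t,\eta+z)=\frac{\gamma'}{2\gamma}z^2+\eta'z-(\nu+1)\log\gamma,\qquad U(t,\eta+z)=\frac{\gamma''}{2\gamma}z^2+\eta''z-\frac{\eta'^2}2 .
\]
\end{lemma}

\begin{proof}
After the deterministic time change, we have $dZ=dB+\Theta_z(t,Z)dt$ in the Brownian case and $dZ^2=2ZdB+(2\nu+2+2Z^2\gamma'/\gamma)dt$ in the Bessel case, for some Brownian motion $B$. By It\^o's formula, the stated density is the stochastic exponential of $\int\Theta_z(u,R_u)dB_u$, where $B$ now drives $R$ or $R^2$. Both equations have unique non-exploding solutions, so Girsanov's theorem applies. In the skew case, the excursions of $Z$ correspond to those of $R$ and carry the same signs. The conditional law of the process given its modulus is thus the same for $Z$ and $R$, and the result follows from the Bessel case.
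\end{proof}

\subsection{Normal form and caloric functions}
For $x\le y$ in $I$, the probability that $X$ reaches $y$ from $x$ can be written $\psi(x)/\psi(y)$, with $\psi$ continuous, positive and excessive. The $(\psi,0)$-transform of $X$ reaches every higher level of $I$ almost surely. Hence it has no killing on $I$, and the left endpoint $\ell$ of $I$ is either reflecting or has scale $-\infty$. This transform multiplies $\P_{x_0}(T^f\in dt)$ by $\psi(f(t))/\psi(x_0)$, so it affects neither (i) nor (iii).

In proving (i)$\Rightarrow$(iii), we may therefore assume that $X$ is in natural scale, that it has no killing on $I$, and that $I=(-\infty,\ell^+)$ or $I=[0,\ell^+)$. We assume the same of $Y$, and write $m$ and $\tilde m$ for the speed measures. The class $\mathcal C^\infty$ still refers to the original coordinate.

If $I=[0,\ell^+)$, then $Y$ is also reflecting at $0$ and $\varphi(t,0)=0$. In this case $X$ is the modulus of the diffusion in natural scale on $(-\ell^+,\ell^+)$ whose speed measure is $m$ plus its mirror image, and similarly for $Y$. Whenever we deal with caloric functions or differential equations, we use these doubled diffusions and the doubled domains, extending $\varphi$ as an odd function and the other functions as even ones. In this way $0$ becomes an interior point. Let $D^\circ$ be the part of the domain where $t>0$, and let $D_t$ be its section at time $t$, which is an open interval.

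A function $u$ on an open set of space-time is \emph{caloric} if each point is interior to a rectangle $[t_1,t_2]\times[x_1,x_2]$ on which $u$ is bounded and Borel, and inside which
\begin{equation}\label{mean}
u(t,x)=\E_x[u(t+\sigma,X_\sigma)],\qquad\sigma=H\wedge(t_2-t).
\end{equation}
Here $H$ is the exit time from $(x_1,x_2)$.

\begin{lemma}\label{caloric}
If $u$ is caloric, then all the derivatives $\partial_t^ju$, $j\ge0$, exist and are jointly continuous, and $u_{xx}=-2u_t\,m$ as measures in $x$. The one-sided derivatives $u_x(t,x\pm)$ are $C^\infty$ in $t$, and $\partial_t^j(u_x)=(\partial_t^ju)_x$ is locally bounded for every $j\geq 0$.
\end{lemma}

\begin{proof}
We split \eqref{mean} according to the side through which the rectangle is left. The process killed at $H$ has transition density $\sum e^{-\lambda_js}e_j(x)e_j(y)$, where $e_j''=-2\lambda_je_jm$, see \cite[\S4.11]{IM}. Its Green function is continuous and bounded, so $\sum\lambda_j^{-1}<\infty$ and $\|e_j\|_\infty=O(\lambda_j)$. The contribution of $\{H>t_2-t\}$ can thus be differentiated term by term, and it satisfies the first assertion.

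Consider next the side $x_2$, the side $x_1$ being similar. For real $\xi$ we have $\E_x[e^{i\xi H};X_H=x_2]=w(x)/w(x_2)$, where $w''=-2i\xi wm$, $w(x_1)=0$ and $w'(x_1)=1$. Put $M=|w|^2$. Then
\[
M''=2|w'|^2,\qquad \operatorname{Im}(\bar ww')(y)=-2\xi\int_{(x_1,y]}M\,dm .
\]
In particular $M$ is convex and increasing. For $x<x'<y<x''$ we obtain $|w'(y)|^2M(x'')\ge4\xi^2M(x)^2m((x,x'))^2$. Integrating twice over $(x',x'')$ gives
\[
M(x'')\ge2|\xi|\,(x''-x')\,m((x,x'))\,M(x).
\]
Since $m$ has full support, this can be iterated over any number of consecutive intervals. So $w(x)/w(x_2)$ decreases faster than every power of $|\xi|$, uniformly for $x$ bounded away from $x_2$. By Fourier inversion, $\P_x(H\in ds,X_H=x_2)$ has a density $n(x,s)$ on $\R$ with jointly continuous $s$-derivatives of all orders, and $n_{xx}=2n_s\,m$. Hence the contribution $\int_{t_1}^{t_2}u(s,x_2)n(x,s-t)ds$ also satisfies the first assertion. The second assertion follows from
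\[
u(t,y)-u(t,x)=(y-x)u_x(t,x+)-2\int_{(x,y]}(y-z)u_t(t,z)\,m(dz)
\]
and the analogous formula on the left.
\end{proof}

\subsection{From first passage laws to the law of the path}
Define $Z$ by $\Phi(t,Z_t)=(\tau(t),Y_{\tau(t)})$. Let $P$ and $Q$ be the laws of $X$ and $Z$, started at $x_0$ and killed when their graphs leave $D$, and let $\omega$ be the canonical path. Then \eqref{id} reads $Q(T^f\in dt)=W_f(t)P(T^f\in dt)$. Let $N$ be a convex function with $N''=2\tilde m$, chosen even in the reflecting case.

\begin{lemma}\label{path}
Assume (i). There is a continuous function $h>0$ on $D^\circ$ such that, for $0<t<\zeta$,
\begin{equation}\label{ac}
dQ=h(t,\omega_t)\,dP\quad\text{on }\mathcal F_t\cap\{\omega\text{ is alive at time }t\}.
\end{equation}
The functions $h$, $h\varphi$ and $h\,(N\circ\varphi-\tau)$ are caloric. The same holds with the roles of $X$ and $Y$ exchanged.
\end{lemma}

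\begin{proof}
Fix $f\in\mathcal C^\infty$. A \emph{dent} is a curve $f_1\in\mathcal C^\infty$ such that $f_1\le f$ and $f_1=f$ outside a compact subinterval of $(0,\zeta)$. Let $C(f_1)$ be the constant value of $W_{f_1}/W_f$ after that interval.

We first show that, for dents on disjoint intervals,
\begin{equation}\label{factor}
C(f_1\wedge f_2)=C(f_1)C(f_2).
\end{equation}
Suppose that the interval of $f_1$ comes first, and let $K$ be the open gap between the two intervals. The restriction $\mu$ of $P(T^{f_1}\in\cdot)$ to $K$ is dominated by $P(T^f\in\cdot)$, and it is non-zero by the support property. Under both $P$ and $Q$, the laws of $T^{f_1\wedge f_2}$ and $T^{f_1}$ agree on $K$, and so do those of $T^{f_2}$ and $T^f$. Therefore, $\mu$-almost everywhere,
\[
W_{f_1\wedge f_2}=W_{f_1}=C(f_1)W_f=C(f_1)W_{f_2}.
\]
The ratio $W_{f_1\wedge f_2}/W_{f_2}$ is constant on $(\inf K,\zeta)$, and \eqref{factor} follows.

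Now fix $t\in(0,\zeta)$ and define the finite measures
\[
P^t=\big(1\wedge W_f(T^f)\big)\ind{t<T^f<\zeta}P,\qquad Q^t=\big(1\wedge W_f(T^f)^{-1}\big)\ind{t<T^f<\zeta}Q.
\]
For a dent $f_1$ on a subinterval of $(0,t)$, we have $T^{f_1}=T^f$ on $\{T^{f_1}>t\}$. So \eqref{id} gives
\[
Q^t(T^{f_1}>t)=C(f_1)\,P^t(T^{f_1}>t).
\]
For $0<s<t$ and $\ell<x<f(s)$, consider, in the original coordinate, the dents $f_\varepsilon=f-(f(s)-x)\chi((\cdot-s)/\varepsilon)$, where $\chi$ is smooth with compact support and $0\le\chi\le\chi(0)=1$. On $\{T^f>t\}$, the indicator of $\{T^{f_\varepsilon}>t\}$ tends to that of $\{\omega_s<x\}$ as $\varepsilon\to0$. Hence
\[
C(f_\varepsilon)\to C(s,x):=Q^t(\omega_s<x)/P^t(\omega_s<x),
\]
which is positive and finite by the support property. By \eqref{factor}, for distinct times $s_1,\dots,s_n$,
\begin{equation}\label{product}
Q^t(\omega_{s_i}<x_i,\ i\le n)=\prod_{i\le n}C(s_i,x_i)\;P^t(\omega_{s_i}<x_i,\ i\le n).
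\end{equation}
Take $n=2$ and $x_1=x_2=x$, and let $s_2\to s_1=s$. If $x$ is not an atom of the law of $\omega_s$ under $P^t+Q^t$, the continuity of the paths gives $C(s,x)=C(s,x)^2$. Thus $C(s,x)=1$ for such $x$, and then for all $x$ by left continuity. Now \eqref{product} shows that $P^t=Q^t$ on $\mathcal F_t$.

For $x<f(t)$, let $w(t,x)$ be the expectation of $(1\wedge W_f(T^f))\ind{T^f<\zeta}$ when $X$ starts from $x$ at time $t$. Define $\tilde w(t,x)$ in the same way from $Z$ and $1\wedge W_f^{-1}$. Both functions are bounded and positive. By the strong Markov property, $w$ is caloric for $X$ and $\tilde w\circ\Phi^{-1}$ is caloric for $Y$, so both are continuous. The Markov property at time $t$ turns the equality $P^t=Q^t$ into $dQ=(w/\tilde w)(t,\omega_t)dP$ on $\mathcal F_t\cap\{T^f>t\}$. By continuity and the support property, the functions $w/\tilde w$ attached to two curves agree where both are defined. Every compact subset of $D$ lies strictly below a curve of $\mathcal C^\infty$, and we obtain \eqref{ac}.

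Since $h$ is continuous, \eqref{ac} extends to stopping times. Let $u(s,y)$ be one of the functions $1$, $y$ and $N(y)-s$, so that $u(s,Y_s)$ is a local martingale. Apply optional stopping under $Q$ between time $t$ and the next exit from a rectangle in $D^\circ$, and use \eqref{ac} at both times. This gives \eqref{mean} for $h\cdot(u\circ\Phi)$, for almost every $x$ with respect to the law of $\omega_t$. Such points are dense. The right-hand side of \eqref{mean} is caloric inside the rectangle, hence continuous, so \eqref{mean} holds throughout. In the reflecting case with $u=y$, we argue in this way with the process stopped at $0$. As $h\varphi$ vanishes there, its odd extension satisfies \eqref{mean} on symmetric rectangles. Finally, this last step uses only \eqref{ac}, which is symmetric in $X$ and $Y$.
\end{proof}

\subsection{Motion forces smoothness}
We assume (i) in this subsection.

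\begin{lemma}\label{equations}
The function $\tau$ is differentiable, and $\varphi$ is $C^\infty$ in $t$ and $C^1$ in $x$, with $\varphi_t$ jointly continuous. Both $\tau'$ and $\varphi_x$ are locally bounded away from $0$ and $\infty$. The function $G=h^2\varphi_x$ is $C^\infty$ in $t$ and, for each $t$,
\begin{equation}\label{E1}
G_x=-2h^2\varphi_t\,m,
\end{equation}
\begin{equation}\label{E2}
\varphi_x(t,x)\,\tilde m(\varphi(t,dx))=\tau'(t)\,m(dx).
\end{equation}
\end{lemma}

\begin{proof}
Put $\theta=N\circ\varphi-\tau$. Both $\varphi$ and $\theta$ are quotients of caloric functions, so they have the regularity stated in Lemma \ref{caloric}. In particular $\varphi$ and $\tau=N\circ\varphi-\theta$ are locally Lipschitz. By symmetry, so is $\Phi^{-1}$, and this gives the bounds. Given $t$, choose $x$ such that $\varphi(t,x)$ is not an atom of $\tilde m$. The formula $\tau=N\circ\varphi-\theta$ then shows that $\tau$ is differentiable at $t$. It follows that $N\circ\varphi$ is differentiable in $t$ for every $x$. Thus $\varphi_t(t,x)=0$ whenever $\varphi(t,x)$ is an atom of $\tilde m$, and $\theta_t=N'(\varphi)\varphi_t-\tau'$ everywhere.

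For the moment, let all spatial derivatives be right derivatives. If $hw$ is caloric, then $h^2w_x=h(hw)_x-(hw)h_x$, and Lemma \ref{caloric} gives $(h^2w_x)_x=-2h^2w_t\,m$. For $w=\varphi$ this is \eqref{E1}. For $w=\theta$ we have $h^2\theta_x=G\,N'(\varphi)$, and the product rule gives
\[
2G(t,x-)\,\tilde m(\varphi(t,dx))+N'(\varphi)G_x=-2h^2\big(N'(\varphi)\varphi_t-\tau'\big)m .
\]
Together with \eqref{E1}, this is \eqref{E2} with $\varphi_x(t,x-)$. Atoms of $m$ are therefore mapped to atoms of $\tilde m$, so $\varphi_t$ vanishes at them. By \eqref{E1}, $G$ has no jumps in $x$, and $\varphi(t,\cdot)$ is $C^1$.
\end{proof}

Let $m'$ and $\tilde m'$ be the densities of the absolutely continuous parts of $m$ and $\tilde m$. Let $r$ and $\rho$ be primitives of the locally integrable functions $\sqrt{m'}$ and $\sqrt{\tilde m'}$. We call a point \emph{smooth} if, near it, the speed measure is absolutely continuous with a positive $C^\infty$ density. Where $m$ has a positive density, we regard $g=(m')^{1/4}$ as a function of $r$, so that
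\begin{equation}\label{g}
dx=g^{-2}dr,\qquad m(dx)=g^2dr .
\end{equation}
At smooth points we set $q=g''/(2g)$. The functions $\tilde g$ and $\tilde q$ of $\rho$ are defined in the same way.

\begin{lemma}\label{local}
Let $(t_1,x_1)\in D^\circ$ and $y_1=\varphi(t_1,x_1)$.

\emph{(a)} Suppose that $m$ and $\tilde m$ have densities bounded away from $0$ and $\infty$ near $x_1$ and $y_1$. Then there are $C^\infty$ functions $\gamma>0$, $\eta$ and $\lambda$ of $t$ such that, near $(t_1,x_1)$, we have \eqref{affine} and
\begin{equation}\label{Lambda}
\gamma G=e^{2\Lambda},\qquad \Lambda=\frac{\gamma'}{2\gamma}(r-\eta)^2+\eta'(r-\eta)+\lambda .
\end{equation}
Put $v(t,r)=\Lambda_r=(r-\eta)\gamma'/\gamma+\eta'$. If $x_1$ and $y_1$ are smooth then, with $\rho=(r-\eta)/\gamma$,
\begin{equation}\label{h}
\varphi_t=-\frac{v}{\gamma\,\tilde g(\rho)^2},\qquad \varphi_x=\frac{g(r)^2}{\gamma\,\tilde g(\rho)^2},\qquad h=e^{\Lambda}\frac{\tilde g(\rho)}{g(r)},
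\end{equation}
\begin{equation}\label{E3}
q(r)-\gamma^{-2}\tilde q(\rho)=\frac{\gamma''}{2\gamma}(r-\eta)^2+\eta''(r-\eta)+\lambda'-\frac{\eta'^2}{2}+\frac{\gamma'}{2\gamma}.
\end{equation}

\emph{(b)} Suppose that $\varphi_t(t_1,x_1)\ne0$. Then $x_1$ and $y_1$ are smooth and, near them,
\begin{equation}\label{q}
q(r)=\frac a2r^2+br+c+\frac d{(r-r_0)^2},\qquad\tilde q(\rho)=\frac{\tilde a}2\rho^2+\tilde b\rho+\tilde c+\frac d{(\rho-\rho_0)^2}.
\end{equation}
If $d\neq0$, then $r_0=\gamma\rho_0+\eta$ and $v(t,r_0)=0$ for $t$ near $t_1$.
\end{lemma}

\begin{proof}
(a) Equation \eqref{E2} reads $\tilde m'(\varphi)\varphi_x^2=\tau'm'$ almost everywhere. Taking square roots and integrating in $x$ gives \eqref{affine}. Since $\rho\circ\varphi$ is locally Lipschitz, so are $\gamma$ and $\eta$. For almost every $t$, differentiating \eqref{affine} gives the first two formulas of \eqref{h} for almost every $x$, and \eqref{E1} becomes $\partial_r\log G=2v$. Hence $\log G(t,\cdot)$ is a polynomial of degree at most two in $r$, for almost every $t$ and then for every $t$. Its coefficients are $C^\infty$ in $t$, because $G$ is. So $\gamma'/\gamma$ and $\gamma(\eta/\gamma)'$ agree almost everywhere with $C^\infty$ functions. It follows that $\gamma$ and $\eta$ are $C^\infty$, and we obtain \eqref{Lambda} and \eqref{h}. At smooth points, the equation $h_{xx}=-2h_t\,m$ says that $u=gh$ solves $u_t+\frac12u_{rr}=qu$. We substitute $u=e^\Lambda\tilde g(\rho)$. The terms in $\tilde g'$ cancel because $\rho_t=-v/\gamma$. What remains is $q-\gamma^{-2}\tilde q=\Lambda_t+\frac12\Lambda_r^2+\frac12\Lambda_{rr}$, which is \eqref{E3}.

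(b) Choose a compact rectangle $K\times J$ around $(t_1,x_1)$ on which $\varphi_t\ne0$, with $K$ so short that all the intervals $\varphi(t,J)$, $t\in K$, contain a fixed neighbourhood of $y_1$. For Borel sets $A$ in a small enough neighbourhood of $y_1$, averaging \eqref{E2} over time gives
\[
|K|\,\tilde m(A)=\int_Jm(dx)\int_K\ind{\varphi(t,x)\in A}\frac{\tau'(t)}{\varphi_x(t,x)}\,dt ,
\]
where $|\cdot|$ is Lebesgue measure. The inner integral is at most a constant times $|A|$ for all $x\in J$, and at least a positive constant times $|A|$ for $x$ near $x_1$. So $\tilde m$ has a density bounded away from $0$ and $\infty$ near $y_1$. By \eqref{E2}, the same is true of $m$ near $x_1$, and (a) applies.

Both $\varphi(t,x_1)$ and $\rho(\varphi(t,x_1))=(r(x_1)-\eta)/\gamma$ are $C^\infty$ in $t$. The first has a non-zero derivative, and so does the second, since $\rho$ is bi-Lipschitz. Hence $v\neq0$ near $(t_1,r(x_1))$, and $\rho$ is a $C^\infty$ diffeomorphism near $y_1$. Thus $y_1$ is smooth. Next, the function $x(t)$ defined by $\varphi(t,x(t))=y_1$ is $C^\infty$, by Lemma \ref{equations} applied to $\Phi^{-1}$, and $r(x(t))=\gamma\rho(y_1)+\eta$ has derivative $v\ne0$. The same argument shows that $x_1$ is smooth.

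Differentiating \eqref{E3} three times in $r$ gives $\gamma^5q'''(\gamma\rho+\eta)=\tilde q'''(\rho)$. Differentiating this in $t$, with $\rho$ fixed, gives $\partial_r(v^5q''')=0$. If $q'''\equiv0$, we have \eqref{q} with $d=0$. Otherwise $q'''$ is a non-zero multiple of $v(t,\cdot)^{-5}$ for each $t$, so the affine functions $v(t,\cdot)$ are proportional to one another. If they were constant in $r$, then $\gamma$ would be constant, and so would $q''(\gamma\rho+\eta(t))=\gamma^{-4}\tilde q''(\rho)$ be as a function of $t$. This contradicts $q'''\ne0$ and $\eta'=v\ne0$. So they have a common zero $r_0$. Then $\rho_0=(r_0-\eta)/\gamma$ is constant, and \eqref{q} follows by integration.
\end{proof}

We call a time $t$ \emph{active} if $\varphi_t(t,\cdot)\not\equiv0$.

\begin{lemma}\label{zero}
If $t$ is active, then $\varphi_t(t,\cdot)$ has at most one zero in $D_t$. At such a zero, $v$ tends to $0$ from either side.
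\end{lemma}

\begin{proof}
Let $J$ be a component of $\{x\in D_t;\ \varphi_t(t,x)\ne0\}$. By connectedness, the germs of $\gamma$ and $\eta$ at $t$ and the rational functions \eqref{q} are the same all along $J$. Let $x_1\in D_t$ be an endpoint of $J$, and suppose that $v(t,r(x_1))\ne0$. Then the finite number $\rho(\varphi(t,x_1))$ is not a pole of $\tilde q$. So the solution $\tilde g$ of $\tilde g''=2\tilde q\tilde g$ stays bounded as this point is approached. By \eqref{h}, $\varphi_t(t,x)$ does not tend to $0$ as $x\to x_1$, which is absurd. Hence $v(t,r(x_1))=0$.

The function $v(t,\cdot)$ is affine and not identically zero. Therefore $J$ has at most one endpoint in $D_t$, and $\gamma'(t)\ne0$ if it has one. So the zero set of $\varphi_t(t,\cdot)$ is an interval, and $\tau''(t)\ne0$ if it is not empty. Suppose that this interval has interior points, and let $\chi\ge0$ be a non-zero smooth function with compact support in the image of its interior. By \eqref{E2}, for $s$ near $t$,
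\[
\int\chi\,d\tilde m=\tau'(s)\int\frac{\chi(\varphi(s,x))}{\varphi_x(s,x)}\,m(dx).
\]
The last integral is positive. Its derivative at $s=t$ vanishes, because $\varphi_t=\varphi_{xt}=0$ inside the interval. Hence $\tau''(t)=0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm}}
The implication (ii)$\Rightarrow$(i) is obvious.

Assume (iii). By optional stopping at $T^f$, it suffices to prove \eqref{ac} with $h/h(0,x_0)$ in place of $h$. In the static case this is the hypothesis. In the moving case, Lemma \ref{girsanov} and the definition of the types show that, in the coordinate $r$, the density of $Q$ with respect to $P$ is a normalizing constant times
\[
\frac{\tilde k((\omega_t-\eta)/\gamma)}{k(\omega_t)}\exp\Big(\Theta(t,\omega_t)+\int_0^t\Big[V(\omega_u)-\gamma^{-2}\tilde V\Big(\frac{\omega_u-\eta}{\gamma}\Big)-U(u,\omega_u)\Big]du\Big).
\]
In the bracket the terms in $d$ cancel and, by \eqref{ode}, what is left equals $\frac12(\eta'^2+a\eta^2)+b\eta+c-\tilde c\gamma^{-2}$. This gives \eqref{weight} and proves (ii).

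We now assume (i), with both diffusions in normal form, and prove (iii).

\smallskip
\emph{Step 1: the case $\varphi_t\equiv0$.} By \eqref{E2}, $\tau'$ is a constant $\alpha$. By \eqref{E1}, $G$ depends only on $t$. So $h=(G/\varphi_x)^{1/2}$ is locally a function of $t$ times a function of $x$, and $h_t=-c(t)h$ with $c=-G'/(2G)$. The equation $h_{xx}=2c(t)hm$ shows that $c$ is constant. Each of the functions $e^{ct}h$ and $e^{ct}h\varphi$ then satisfies $u_t=0$ and $u_{xx}=2cum$. Its sections at two different times agree near $\ell$, hence wherever both are defined, by uniqueness for this linear equation. Thus $\varphi=\varphi(x)$ and $h=e^{-ct}k(x)$, with $k''=2ckm$. Moreover $G_0=k^2\varphi'$ is constant, so that $d\varphi=G_0k^{-2}dx$ and $\tilde m(\varphi(dx))=\alpha G_0^{-1}k^2m(dx)$. By \eqref{char}, we are in the static case.

\smallskip
\emph{Step 2: global form of the transformation.} From now on there is an active time $t_1$. By Lemmas \ref{local} and \ref{zero}, there are intervals $(\ell,x_1)$ and $(\tilde\ell,y_1)$ of smooth points on which \eqref{q} holds. For every $t\in(0,\zeta)$, the points $x$ close to $\ell$ satisfy $x<x_1$ and $\varphi(t,x)<y_1$. So Lemma \ref{local}(a) defines $\gamma$ and $\eta$ on the whole of $(0,\zeta)$. Comparing the polynomial parts of the rational functions in \eqref{E3} gives \eqref{ode}. Hence $\gamma$ and $\eta$ are real analytic. They are not both constant, so the times which are not active are isolated.

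Any two points of the state interval lie in a common section $D_t$ with $t$ active, and similarly for $Y$. By Lemmas \ref{local}(b) and \ref{zero}, each of $m$ and $\tilde m$ therefore has at most one point which is not smooth. In particular $r$ and $\rho$ are strictly increasing. Since $\rho\circ\varphi$ and $G$ are continuous in $x$, formulas \eqref{affine} and \eqref{Lambda} hold on all of $D^\circ$, with the same functions $\gamma,\eta,\lambda$. The continuity of $\Phi$ at $t=0$ shows that $\gamma(0+)\in(0,\infty)$ and $\eta(0+)\in\R$ exist. So \eqref{affine} and \eqref{ode} extend to $t=0$.

Call $r_0\in\R$ a \emph{centre} if $v(t,r_0)=0$ for all $t$, that is, if $(r_0-\eta)/\gamma$ is constant. By analyticity, it is enough that this holds on some open interval of time. There is at most one centre. If there is one, we choose the origins of $r$ and $\rho$ so that $r_0=0$ and $\eta\equiv0$, and then $\gamma$ is not constant on any interval. By Lemma \ref{zero}, a non-smooth point of $m$ or $\tilde m$ can occur only if there is a centre, and only at $r=0$ or $\rho=0$ respectively. If $r(\ell+)$ is finite, then it is a centre, since $(r(\ell+)-\eta)/\gamma=\rho(\tilde\ell+)$.

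Every point other than the centre is covered by Lemma \ref{local}(b) at a suitable time. So, if there is no centre, \eqref{q} holds everywhere with $d=0$. If there is one, \eqref{q} holds on each side of it with $r_0=\rho_0=0$. In that case \eqref{E3} gives $b=\tilde b\gamma^{-3}$, whence $b=\tilde b=0$.

\smallskip
\emph{Step 3: the case where $r(I)$ contains no centre.} Suppose first that $r(\ell+)=-\infty$. By \eqref{g} and \eqref{char}, $r(X)$ and $\rho(Y)$ are the $(g,q)$-transform and the $(\tilde g,\tilde q)$-transform of Brownian motion. If $d\neq0$, then $0$ is a centre and both intervals lie in $(-\infty,0)$. We are in the moving case.

Suppose next that $r(\ell+)=0$. We recall the behaviour, as $z\downarrow0$, of the solutions of
\begin{equation}\label{frob}
g''=(az^2+2c+2d\,z^{-2})g .
\end{equation}
If $2d+1/4<0$, they all oscillate. So a positive solution exists only if $\kappa=\sqrt{2d+1/4}$ is real. The principal solutions are then the multiples of a solution $z^{1/2+\kappa}(1+O(z^2))$. Every other solution is equivalent to a non-zero multiple of $z^{1/2-\kappa}$ if $\kappa>0$, and of $z^{1/2}\log(1/z)$ if $\kappa=0$. Hence $\int_0g^{-2}$ diverges exactly for the principal solutions.

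In the present case $\ell\notin I$, so $\ell=-\infty$ in natural scale. By \eqref{g}, $g$ is principal, and so is $\tilde g$. Put $k=z^{-\kappa-1/2}g$ and $\tilde k=z^{-\kappa-1/2}\tilde g$. By \eqref{char}, $X$ and $Y$ are of types $(R,az^2/2+c)$ and $(R,\tilde az^2/2+\tilde c)$, where $R$ is the Bessel process of index $\kappa$. We are again in the moving case.

\smallskip
\emph{Step 4: the case where the centre is $r(x_*)$, with $x_*\in I$.} By doubling, this includes a reflecting endpoint. Let $\rho(y_*)=0$, and let $t$ vary in an interval on which $(t,x_*)\in D^\circ$. The subscripts $\pm$ refer to the two sides of the centre, and $z=|r|$. Subtracting the two versions of \eqref{E3} gives
\[
a_+-a_-=(\tilde a_+-\tilde a_-)\gamma^{-4},\qquad c_+-c_-=(\tilde c_+-\tilde c_-)\gamma^{-2}.
\]
Since $\gamma$ is not constant, $a,c,\tilde a,\tilde c$ are the same on both sides. By \eqref{g}, both $g^{-2}$ and $g^2$ are integrable near $0$. So, on each side, $g$ is not principal and $\kappa_\pm\in[0,1)$. The Frobenius series of \eqref{frob} proceed in powers of $z^2$, and therefore
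\[
g=\begin{cases}A_\pm z^{1/2-\kappa_\pm}\big(1+B_\pm z^{2\kappa_\pm}+O(z^2)\big)&\text{if }\kappa_\pm>0,\\[2pt]
A_\pm z^{1/2}\big(\log(1/z)+B_\pm+O(z^2\log z)\big)&\text{if }\kappa_\pm=0,\end{cases}
\]
with $A_\pm>0$. These expansions can be differentiated. The function $\tilde g$ has expansions of the same form, with the same $\kappa_\pm$ and with constants $\tilde A_\pm,\tilde B_\pm$.

By \eqref{h} and the continuity of $h$, we have $h(t,x_*)=e^{\lambda}\gamma^{\kappa_\pm-1/2}\tilde A_\pm/A_\pm$ for both signs. Hence $\kappa_+=\kappa_-=:\kappa$ and $\tilde A_+/A_+=\tilde A_-/A_-$. Next, \eqref{h} gives $\varphi_x(t,x_*)=C\gamma^{-2\kappa}$ for a constant $C>0$, and \eqref{E2} gives
\[
C\gamma^{-2\kappa}\,\tilde m(\{y_*\})=\gamma^{-2}m(\{x_*\}).
\]
Since $\kappa<1$, both atoms vanish. By Lemma \ref{caloric}, $h_x=g^2h_r$ then has no jump at $x_*$. In other words, the two one-sided limits of $g^2\partial_z\log h$ add up to zero. By \eqref{h}, these limits are
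\[
2\kappa A_\pm^2(\tilde B_\pm\gamma^{-2\kappa}-B_\pm)\quad\text{if }\kappa>0,\qquad A_\pm^2(\log\gamma+\tilde B_\pm-B_\pm)\quad\text{if }\kappa=0.
\]
As $\gamma$ is not constant, the case $\kappa=0$ is impossible, and
\begin{equation}\label{glue}
A_+^2B_++A_-^2B_-=0,\qquad A_+^2\tilde B_++A_-^2\tilde B_-=0 .
\end{equation}

Let $R$ be the skew Bessel process of index $\nu=-\kappa$ and skewness $A_+^2/(A_+^2+A_-^2)$. We may take its speed density to be $A_\pm^2z^{1-2\kappa}$. The function $k=g/(A_\pm z^{1/2-\kappa})$ is continuous and positive. Away from $0$, the generator of $R$ maps it to $(az^2/2+c)k$. Its one-sided derivatives at $0$ with respect to the scale of $R$ are $\pm2\kappa A_\pm^2B_\pm$, and they agree by \eqref{glue}. So the equation holds across $0$. By \eqref{g} and \eqref{char}, $r(X)$ is the $(k,az^2/2+c)$-transform of $R$. The same argument applies to $Y$, with the same $R$, because $\tilde A_+/A_+=\tilde A_-/A_-$.

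If $x_*$ is interior to $I$, then $r(\ell+)=-\infty$, since there is only one centre, and we are in the moving case. If $x_*$ is a reflecting endpoint, then $A_+=A_-$ and $B_+=B_-$, so $B_\pm=0$, and likewise $\tilde B_\pm=0$. Taking moduli, we are in the moving case with the reflecting Bessel process of index $-\kappa$. This completes the proof. \qed

\section{Skew Bessel processes and straight lines}\label{appl}

\subsection{Transformations of the whole state space}
We first show exactly how far the transformations $S^{(\beta)}$ can be used. A single value of $\beta$ and a single starting point suffice.

\begin{cor}\label{converse}
Let $E=\tilde E$ be $\R$, $[0,\infty)$ or $(0,\infty)$. Let $\beta\ne0$, and let $\Phi(t,x)=(t,x)/(1-\beta t)$ for $x\in E$, $t\geq 0$ and $\beta t<1$, so that $S=S^{(\beta)}$. Then \eqref{id} holds on $\mathcal C^\infty$ with a multiplicative weight if and only if $r(X)$ and $r(Y)$ are Doob transforms of the same reference process, where $r(x)=\sigma_+x^+-\sigma_-x^-$ for some $\sigma_\pm>0$. The weight is then given by \eqref{weight}, with $\gamma(t)=1-\beta t$ and $\eta\equiv0$.
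\end{cor}

\begin{proof}
The condition is sufficient by Theorem \ref{thm}. Conversely, if the identity holds, we are in the moving case with $\gamma=1-\beta t$, and \eqref{ode} gives $a=\tilde a=0$. Consider the relation $r(x)=\gamma\rho(x/\gamma)+\eta$. At $t=0$ it gives $dr=d\rho$. At the other times it shows that this measure is homogeneous of degree one under dilations. So it is a multiple of Lebesgue measure on each half-line. Letting $x\to0$ gives $r(0)=\gamma\rho(0)+\eta$. Hence, after a change of origins in the Brownian case, $r(0)=\rho(0)=0$ and $\eta\equiv0$. Then $b=\tilde b=0$ by \eqref{ode}, and $d=0$ because $r(E)$ is unbounded above. Thus $V$ and $\tilde V$ are constant.
\end{proof}

For a reference process $R$ and $\mu>0$, let $R^{(\mu)}_t=e^{-\mu t}R_{(e^{2\mu t}-1)/(2\mu)}$ be the associated Ornstein-Uhlenbeck process, and put $R^{(0)}=R$.

\begin{cor}
Suppose that $D=[0,\zeta)\times E$ and $\tilde D=[0,\tilde\zeta)\times\tilde E$, that $\varphi$ depends on $t$, and that (i) holds. Then there are a reference process $R$ and $\mu,\tilde\mu\ge0$ such that, after monotone changes of the space variable, $X$ and $Y$ are Doob transforms of $R^{(\mu)}$ and $R^{(\tilde\mu)}$.
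\end{cor}

\begin{proof}
We use the representation built in the proof of Theorem \ref{thm}. The positive solution $g$ of $g''=2qg$ cannot oscillate, so $q$ cannot tend to $-\infty$ at an infinite end of $r(E)$. If $r(E)$ is unbounded above, then $V$ is a polynomial and $a\ge0$. If moreover $b\ne0$, then $r(E)=\R$ and $a>0$, and a translation removes $b$.

If $r(E)$ is bounded above, then its right endpoint is a centre, for the same reason as in Step 2. So $r(E)=(-\infty,0)$, $a\ge0$ and $2d+1/4\ge0$. By \eqref{char}, $-r(X)$ is a transform, with potential $az^2/2+c$, of the Bessel process of index $\sqrt{2d+1/4}$.

The same applies to $Y$. It remains to note that, by Lemma \ref{girsanov} with $\gamma=e^{-\mu t}$, the process $R^{(\mu)}$ is the $(e^{-\mu z^2/2},\mu^2z^2/2-(\nu+1)\mu)$-transform of $R$. We take $\mu=\sqrt a$ and $\tilde\mu=\sqrt{\tilde a}$.
\end{proof}

\subsection{Examples}
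Let $X$ be a skew Brownian motion with skewness $p$, started at $0$, and let $y>0$. The passage time $T^y$ to the constant level $y$ satisfies, for $\theta>0$,
\[
\E_0\big[e^{-\frac{\theta^2}2T^y}\big]=\frac p{p\cosh\theta y+(1-p)\sinh\theta y}=2p\sum_{j\ge0}(1-2p)^je^{-(2j+1)\theta y}.
\]
We invert term by term and apply Corollary \ref{converse}. For $1+\beta t>0$, the first passage time to the line $y(1+\beta t)$ has the density
\[
\frac{2py}{\sqrt{2\pi t^3}}\,e^{-\frac\beta2y^2(1+\beta t)}\sum_{j\ge0}(2j+1)(1-2p)^j\exp\Big(-\frac{(2j+1)^2y^2(1+\beta t)}{2t}\Big).
\]

In the opposite direction, let $X$ be a Brownian motion with drift $\mu\ne0$, reflected at $0$. Here $g(r)=e^{\mu r}$ and $q=\mu^2/2$, so the drift solves the first Riccati equation of \cite{Mu}. However, $B_+=\mu\ne0$ in Step 4. Hence, for curves above the starting point, $X$ admits only static identities, whatever $Y$ may be. The same is true of any diffusion whose speed measure has an atom in $I$, such as sticky Brownian motion.

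\section{Concluding remarks}\label{concl}

\subsection{}
The pointwise form of $S$ is a consequence of locality. Let $S$ be an order-preserving bijection between the sets of all continuous curves with graphs in $D$ and in $\tilde D$. Suppose that two curves agree on an open interval $K$ if and only if their images agree on $\tau(K)$. If $f_1(t)=f_2(t)$, there is a continuous curve which agrees alternately with $f_1$ and $f_2$ on intervals accumulating at $t$. Hence $Sf_1(\tau(t))=Sf_2(\tau(t))$, that is, $Sf(\tau(t))=\varphi(t,f(t))$ for some function $\varphi$. This is the familiar argument for locally defined operators, see \cite{LMM}.

\subsection{}
Theorem \ref{thm} does not cover transformations which involve derivatives of the curve and are defined only on smooth curves. Nor does it cover identities which are assumed only for curves close to a given one, since the dents in Lemma \ref{path} reach every level below the curve. We have not determined whether further identities exist in these two settings.

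\begin{thebibliography}{99}
\bibitem{AAT} A. Ahari, L. Alili and M. Tamborrino, Boundary crossing problems and functional transformations for Ornstein-Uhlenbeck processes, arXiv:2210.01658.
\bibitem{AA} L. Alili and A. Aylwin, On the semi-group of a scaled skew Bessel process, \emph{Statist. Probab. Lett.} 145 (2019).
\bibitem{AP10} L. Alili and P. Patie, Boundary crossing identities for diffusions having the time inversion property, \emph{J. Theoret. Probab.} 23 (2010); arXiv:0904.2680.
\bibitem{AP14} L. Alili and P. Patie, Boundary crossing identities for Brownian motion and some nonlinear ode's, \emph{Proc. Amer. Math. Soc.} 142 (2014); arXiv:1211.2222.
\bibitem{BPY} M. Barlow, J. Pitman and M. Yor, Une extension multidimensionnelle de la loi de l'arc sinus, \emph{S\'eminaire de Probabilit\'es XXIII}, Springer, 1989.
\bibitem{BS} A. N. Borodin and P. Salminen, \emph{Handbook of Brownian Motion: Facts and Formulae}, 2nd ed., Birkh\"auser, 2002.
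\bibitem{IM} K. It\^o and H. P. McKean, \emph{Diffusion Processes and their Sample Paths}, Springer, 1965.
\bibitem{Le} H. Leutwiler, On the Appell transformation, in \emph{Potential Theory (Prague, 1987)}, Plenum, 1988.
\bibitem{LMM} K. Lichawski, J. Matkowski and J. Mi\'s, Locally defined operators in the space of differentiable functions, \emph{Bull. Polish Acad. Sci. Math.} 37 (1989).
\bibitem{Mu} D. Muravey, Lie symmetries methods in boundary crossing problems for diffusion processes, arXiv:1807.03700.
\bibitem{PY} J. Pitman and M. Yor, A decomposition of Bessel bridges, \emph{Z. Wahrsch. Verw. Gebiete} 59 (1982).
\bibitem{Sh} K. Shimomura, The determination of caloric morphisms on Euclidean domains, \emph{Nagoya Math. J.} 158 (2000), 133--166.
\end{thebibliography}

\end{document}
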